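\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem*{teono}{Theorem}
\newtheorem{teo}{Theorem}[section]
\newtheorem{prop}[teo]{Proposition}
\newtheorem{lemma}[teo]{Lemma}
\newtheorem{coro}[teo]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[teo]{Definition}
\newtheorem{rmk}[teo]{Remark}
\newtheorem{quest}[teo]{Question}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\mc}{\mathcal}
\newcommand{\HH}{\mathbf{H}}
\newcommand{\UU}{\mathbf{U}}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\St}{St}
\DeclareMathOperator{\Ch}{Ch}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\cork}{cork}
\DeclareMathOperator{\Fil}{Fil}
\DeclareMathOperator{\Res}{Res}

\begin{document}
\title{Parabolic induction for eigenvarieties of reductive groups}
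\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the eigenvarieties built from overconvergent cohomology are functorial for parabolic induction. Let $M$ be the Levi factor of a parabolic subgroup of a reductive group $G$ over a number field, split at the places above $p$. Subject to a sign condition at the real places, the whole eigenvariety of $M$ maps finitely to that of $G$, including the components in which classical points are not dense. This follows from the surjectivity of a constant term morphism, which holds in every degree and over every affinoid of the weight space. We also determine the graded pieces of the filtration that the constant terms define on overconvergent cohomology.
\end{abstract}

\maketitle

\section*{Introduction}
The oldest $p$-adic family of modular forms is the family of Eisenstein series. In modern language it is a morphism from the eigenvariety of the diagonal torus of $\GL_2$ to the eigencurve. Thanks to the work of Ash--Stevens \cite{AS}, Urban \cite{Urb} and Hansen \cite{Han}, eigenvarieties now exist for very general reductive groups, and one expects Langlands functoriality to extend to them. Parabolic induction is the first case to consider: does the eigenvariety of a Levi subgroup $M$ of $G$ map to the eigenvariety of $G$?

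The usual way to construct a morphism of eigenvarieties is due to Chenevier \cite{Che}, see also \cite[\S 5]{Han} and \cite{JN}. One applies a classical transfer at a Zariski dense set of classical points and interpolates. If $M$ has no discrete series, this is expected to miss most of the eigenvariety. Calegari and Mazur \cite{CM} found a Hida family for $\GL_2$ over an imaginary quadratic field in which classical points are not dense, and Ash, Pollack and Stevens \cite{APS} conjecture that this behaviour is typical for $\GL_3$ over $\Q$. At a general point of such a family there is no automorphic form from which to build an Eisenstein series.

Some cases have been treated by looking at the boundary. Ordinary boundary cohomology was studied by Hida \cite{Hid} and Harder \cite{Har}. For the coherent cohomology in degree zero of symplectic and unitary Shimura varieties, Brasca and Rosso \cite{BR} proved that the Siegel operator is surjective on overconvergent families and compared eigenvarieties of different genus; see Skinner--Urban \cite{SU} for ordinary families. McDonald \cite{McD} relates the eigenvarieties of $\GL_n$ over a CM field and of $\mathrm{U}(n,n)$, under hypotheses on the residual Galois representation.

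In this paper we construct the transfer for every parabolic subgroup, with no use of classical points, Shimura varieties or Galois representations. Let $G$ be the Weil restriction to $\Q$ of a connected reductive group over a number field, split at all the places above $p$. Let $P=MN$ be a rational parabolic subgroup. The two groups $G$ and $M$ have the same weight space $\mc W$. For an affinoid $\Omega\subset\mc W$ we write $\mc D^G_\Omega$ and $\mc D^M_\Omega$ for their modules of locally analytic distributions. Fix a neat tame level for $G$, and let $X_G$ be the locally symmetric space with Iwahori level at $p$. The cusps of type $P$ of the tame level give finitely many locally symmetric spaces $X_{M,g}$ for $M$. A superscript $\varepsilon$ denotes the sign condition of Subsection~\ref{subsec: groups}. It is empty over a totally complex field, and it is the familiar parity condition for $\GL_2$ over $\Q$.

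\begin{teono}
For every $\Omega$ and every $i$ there is a Hecke equivariant constant term morphism
\[
\Phi_P\colon H^{i+\dim N}(X_G,\mc D^G_\Omega)\longrightarrow\bigoplus_g H^{i}(X_{M,g},\mc D^M_\Omega)^\varepsilon,
\]
and it has an $\mc O(\Omega)$-linear section.
\end{teono}

No condition is imposed on the weight, the slope or the degree. We prove more precisely that the vanishing of constant terms defines a filtration on the cohomology of $G$, and we compute its graded pieces (Theorem~\ref{teo: filtration}). Filtrations by corank of this kind appear, for coherent cohomology, in \cite{SU,BR}. The application to eigenvarieties is the following, see Theorem~\ref{teo: transfer}.

\begin{teono}
For each $g$ there is a finite morphism of eigenvarieties $\mc E^\varepsilon_{M,g}\to\mc E_G$ over $\mc W$. On Hecke eigenvalues it is given by the Satake transform at the unramified primes and by the identity at $p$.
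\end{teono}

One does not have to pass to the reduced eigenvarieties, and every tame level of $M$ is reached by shrinking the tame level of $G$. For general linear groups over any number field, the theorem says that finite slope systems of eigenvalues with compatible signs have an isobaric sum (Corollary~\ref{coro: GLn}). The refinement at $p$ of the induced system is the one determined by $P$, as for the ordinary Eisenstein family. We prove nothing about the other refinements, see Question~\ref{quest}.

Here is the idea of the proof. By Borel--Serre duality, cohomology is homology with coefficients in the Steinberg module. In these terms $\Phi_P$ keeps only those chambers of the Tits building which lie in $P$. In the other direction, an apartment of $M$ extends to an apartment of $G$. This map is due to Reeder \cite{Ree}, and is an algebraic form of the generalised modular symbols of Ash and Borel \cite{AB}. It does not commute with Hecke operators, and the class it produces has a boundary at many parabolic subgroups. However, all of these contain the split centre of $M$, while $\Phi_P$ only sees those which lie $p$-adically in one big cell of $G/P$. The split centre of $M$ has a single fixed point in that cell. Hence only one term survives, and we obtain a section of $\Phi_P$.

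Section~\ref{sec: top} contains what we need about Steinberg modules and duality. In Section~\ref{sec: over} we define the constant term morphisms, prove that they are surjective and study the filtration. In Section~\ref{sec: eigen} we pass to eigenvarieties and work out the case of $\GL_n$.

\section{Topological section}\label{sec: top}
The purpose of this section is to rewrite the cohomology of a locally symmetric space as the homology of the group of rational points (Proposition~\ref{prop: duality}), and to compare the Steinberg module of a group with those of its Levi subgroups (Lemma~\ref{lemma: steinberg}). The prime $p$ plays no role yet, and $G$ is any connected reductive group over $\Q$.

\subsection{Parabolic subgroups}\label{subsec: groups}
We fix a minimal rational parabolic subgroup $P_0$ and a Levi factor $M_0$ of it. A \emph{standard} parabolic is a rational parabolic $P\supset P_0$. We always write $P=MN$, with $M\supset M_0$ and $N$ the unipotent radical, and $\bar N$ for the radical of the opposite parabolic. Similarly we write $P'=M'N'$. Let $A_M$ be the maximal $\Q$-split torus of the centre of $M$. Then $M$ is the centraliser of $A_M$, and we set $\cork(P)=\dim A_M-\dim A_G$.

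If $Q\subset P$ are standard, then $M\cap Q$ is a standard parabolic of $M$ with the same Levi factor as $Q$. Everything we define for the pair $(G,P)$ is therefore defined for $(M,M\cap Q)$ too. If $P$ and $P'$ are standard, then $P\cap P'$ has Levi factor $M\cap M'$ and unipotent radical $N(M\cap N')$.

Let $\pi_G$ be the group of connected components of $G(\R)$. A maximal $\R$-split torus meets every component \cite[14.4]{BT}. So $\pi_G$ is an elementary abelian $2$-group and $\pi_M\to\pi_G$ is surjective. We define a character of $\pi_M$ by
\[
\varepsilon(m)=\operatorname{sign}\det(\operatorname{Ad}(m)\mid\operatorname{Lie}N).
\]
If $\pi_M$ acts on a $\Q$-vector space $V$, we write $V^\varepsilon$ for the subspace on which the kernel of $\pi_M\to\pi_G$ acts through $\varepsilon$.

\subsection{Steinberg modules}
Let $\Ch(G)$ be the set of minimal rational parabolics of $G$, which we call chambers. The Steinberg module $\St_G\subset\Z[\Ch(G)]$ is the top reduced homology of the Tits building. Explicitly, an element lies in $\St_G$ if and only if, for each rational parabolic of semisimple rational rank one, the coefficients of the chambers that it contains add up to zero. If $P_0=G$ then $\St_G=\Z$. By the Solomon--Tits theorem, $\St_G$ is generated as a $G(\Q)$-module by
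\[
\xi_G=\sum_{w\in W}(-1)^{\ell(w)}\,wP_0w^{-1},
\]
where $W$ is the relative Weyl group.

The chambers contained in $P$ are in bijection with $\Ch(M)$. Discarding all the other chambers gives a $P(\Q)$-equivariant map
\[
\rho_P\colon\St_G\to\St_M,
\]
where $N(\Q)$ acts trivially on the target. These maps are transitive for inclusions of parabolics. The map in the next lemma is that of \cite{Ree}; we construct it in order to read off its properties.

\begin{lemma}\label{lemma: steinberg}
There is an $M(\Q)$-equivariant map $\sigma_P\colon\St_M\to\St_G$ such that:
\begin{enumerate}
\item $\rho_P\sigma_P$ is the identity;
\item every chamber occurring in an element of the image of $\sigma_P$ contains $A_M$;
\item for every standard $P'$, the map $\rho_{P'}\sigma_P$ vanishes on the kernel of $\rho_{M\cap P'}\colon\St_M\to\St_{M\cap M'}$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $C_0=P_0\cap M$. The elements $v\in W$ such that $vP_0v^{-1}\cap M=C_0$ form a set $W^P$ of representatives for $W_M\backslash W$. Given a chamber $C=mC_0m^{-1}$ of $M$, with $m\in M(\Q)$, and given $v\in W^P$, we set $C^v=mvP_0v^{-1}m^{-1}$. This does not depend on $m$, because $C_0(\Q)$ normalises $vP_0v^{-1}$. We have $C^v\cap M=C$.

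The map $C\mapsto\sum_{v\in W^P}(-1)^{\ell(v)}C^v$ is $M(\Q)$-equivariant and sends $\xi_M$ to $\xi_G$. So it restricts to a map $\sigma_P\colon\St_M\to\St_G$. We have $C^v\subset P$ only for $v=1$, which gives (1). Since $A_M\subset C\subset C^v$, we get (2). Finally $C^v\subset P'$ implies $C\subset M\cap P'$, which gives (3).
\end{proof}

\subsection{Borel--Serre duality}
Let $K_\infty$ be a maximal compact subgroup of $G(\R)$ and let $D_G=G(\R)/K_\infty A_G(\R)^\circ$. We denote by $o_G\colon\pi_G\to\{\pm1\}$ the action of $G(\R)$ on the orientations of $D_G$, and we set $\nu_G=\dim D_G-\cork(P_0)$. The horospherical decomposition $D_G\cong N(\R)\times D_M\times\R^{\cork(P)}$ shows that
\begin{equation}\label{eq: orientation}
\nu_G=\nu_M+\dim N\qquad\text{and}\qquad o_G=\varepsilon\, o_M\ \text{ on }\pi_M.
\end{equation}

For a neat compact open subgroup $K\subset G(\A_f)$ we consider
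\[
X_K=G(\Q)\backslash G(\A)/KK_\infty^\circ A_G(\R)^\circ=G(\Q)\backslash\bigl(D_G\times\pi_G\times G(\A_f)/K\bigr).
\]
Let $V$ be a $\Q$-vector space with a left action of a submonoid of $G(\A_f)$ containing $K$. It defines a local system on $X_K$. We write $\ind_K^{G(\A_f)}V$ for the space of functions $\phi\colon G(\A_f)\to V$ which satisfy $\phi(xk)=k^{-1}\phi(x)$ and are supported on finitely many cosets of $K$. The group $G(\A_f)$ acts on it by left translation. A double coset $\bigsqcup x_iK$ in the monoid acts on it by sending $\phi$ to $x\mapsto\sum_i x_i\phi(xx_i)$.

\begin{prop}\label{prop: duality}
There are Hecke equivariant isomorphisms, natural in $V$,
\[
H^i(X_K,V)\cong H_{\nu_G-i}\bigl(G(\Q),\St_G\otimes\,\Q[\pi_G]\otimes\ind_K^{G(\A_f)}V\bigr).
\]
The action of $\pi_G$ on the left corresponds to $o_G$ times its action by translation on $\Q[\pi_G]$.
\end{prop}
\begin{proof}
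Fix an orientation of $D_G$ and multiply it by $o_G(e)$ on the sheets indexed by $e\in\pi_G$. This gives a $G(\Q)$-invariant orientation of $D_G\times\pi_G\times G(\A_f)/K$, on which $\pi_G$ acts through $o_G$. The space $X_K$ is a finite disjoint union of quotients $\Gamma\backslash D_G$, where $\Gamma$ runs through the stabilisers of representatives of the $G(\Q)$-orbits in $\pi_G\times G(\A_f)/K$. These are torsion free arithmetic groups preserving the orientation.

By \cite[Theorem 11.4.2]{BS}, cap product with the fundamental class is an isomorphism $H^i(\Gamma,V)\cong H_{\nu_G-i}(\Gamma,\St_G\otimes V)$ for every $\Gamma$-module $V$. We sum over $\Gamma$ and apply Shapiro's lemma. The fundamental class of a subgroup of finite index is the transfer of that of $\Gamma$. So duality takes restriction to transfer, and corestriction to the map induced by inclusion (see \cite[VIII.10]{Bro}). A Hecke operator is composed of a restriction, a conjugation and a corestriction, whence the equivariance.
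\end{proof}

\section{Overconvergent section}\label{sec: over}
We now take distributions as coefficients. We first construct at $p$ the analogues of $\rho_P$ and $\sigma_P$. We then put the two constructions together and prove the main results of the paper, Theorems~\ref{teo: surj} and~\ref{teo: filtration}.

From now on $G=\Res_{F/\Q}G_0$, where $F$ is a number field and $G_0$ is split at every place above $p$. Its standard Levi subgroups are of the same form. In the first two subsections we denote an algebraic group and its group of $\Q_p$-points by the same letter.

\subsection{Modules of distributions}
Choose a Borel subgroup $B=TU$ of $G_{\Q_p}$ with $B\subset P_0$ and $T\subset M_0$, and let $\bar B=T\bar U$ be its opposite. Let $I=U_0T_0\bar U_1$ be a corresponding Iwahori subgroup, with its Iwahori decomposition. For $P$ standard, $I_M=I\cap M$ is an Iwahori subgroup of $M$. Setting $N_0=I\cap N$ and $\bar N_1=I\cap\bar N$, we have
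\[
I=N_0I_M\bar N_1=\bar N_1I_MN_0,\qquad I\cap P=I_MN_0.
\]
A choice of uniformisers gives a decomposition $T=T_0\times\Sigma$. Let $\Sigma_G^+$ be the monoid of those $t\in\Sigma$ such that $tU_0t^{-1}\subset U_0$. It is contained in $\Sigma_M^+$.

The weight space $\mc W$ is the rigid space of continuous characters of $T_0$. Let $\Omega\subset\mc W$ be an affinoid open or a point, with ring of functions $R$. Let $\kappa\colon T_0\to R^\times$ be the associated character, which we extend to $\bar B$ by making it trivial on $\Sigma$ and $\bar U$. The set
\[
Y_G=I\bar B=U_0\bar B
\]
is stable under left multiplication by $I$ and $\Sigma_G^+$. Let $\mc A^G_\Omega$ be the module of functions $f\colon Y_G\to R$ which are locally $\Q_p$-analytic on $U_0$ and satisfy $f(yb)=\kappa(b)f(y)$ for $b\in\bar B$. Its continuous $R$-linear dual $\mc D^G_\Omega$ has a left action of the monoid $I\Sigma_G^+I$. Up to the choice between left and right actions, these are the modules of \cite[\S 2.2]{Han}.

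We have $Y_G=N_0Y_M\bar N$, with unique factorisation. Let $q_P\colon Y_G\to Y_M$ be the projection to the middle factor. If $x\in P$ preserves $Y_G$ and has image $\bar x$ in $M$, then $q_P(xy)=\bar xq_P(y)$. Pushing distributions forward along $q_P$ and along the inclusion $Y_M\subset Y_G$, we obtain $R$-linear maps
\[
\pr_P\colon\mc D^G_\Omega\to\mc D^M_\Omega,\qquad i_P\colon\mc D^M_\Omega\to\mc D^G_\Omega.
\]
The map $i_P$ is $I_M$-equivariant, $\pr_Pi_P$ is the identity, and $\pr_P(x\mu)=\bar x\pr_P(\mu)$ for $x$ in $I\cap P$ or in $U_0\Sigma_G^+$.

\subsection{The constant term at $p$}
Let $J_G=\ind_I^G\mc D^G_\Omega$. It is spanned by the functions $[x,\mu]$, supported on $xI$ and with value $\mu$ at $x$. We have $[xk,\mu]=[x,k\mu]$ for $k\in I$, and $y[x,\mu]=[yx,\mu]$ for $y\in G$. For $t\in\Sigma_G^+$, the double coset $ItI$ acts by
\[
(\UU_t\phi)(x)=\sum_{u\in U_0/tU_0t^{-1}}ut\,\phi(xut).
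\]
We define $c_P\colon J_G\to J_M$ and $j_P\colon J_M\to J_G$ by
\[
c_P[x,\mu]=\begin{cases}[\bar x,\pr_P\mu]&\text{if }x\in P,\\ 0&\text{if }x\notin PI,\end{cases}
\qquad\qquad j_P[m,\mu]=[m,i_P\mu].
\]
They are well defined by the equivariance of $\pr_P$ and $i_P$. The first is $P$-equivariant and transitive for inclusions of parabolics. The second is $M$-equivariant, and $c_Pj_P$ is the identity.

\begin{lemma}\label{lemma: hecke}
We have $c_P\UU_t=\UU_tc_P$ for every $t\in\Sigma_G^+$.
\end{lemma}
\begin{proof}
Give $N_0$ volume one, and let $\delta_P(m)=|\det(\operatorname{Ad}(m)\mid\operatorname{Lie}N)|_p$. Checking on the functions $[x,\mu]$, we see that
\[
(c_P\phi)(m)=\int_N\pr_P\phi(mn)\,dn.
\]
For $x\in U_0t$, the change of variable $n\mapsto\bar xn\bar x^{-1}$ followed by a right translation gives
\begin{equation}\label{eq: change}
\int_N\pr_P\bigl(x\,\phi(mnx)\bigr)\,dn=\delta_P(\bar x)\,\bar x\,(c_P\phi)(m\bar x).
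\end{equation}
Here $\delta_P(\bar x)=\delta_P(t)=[N_0:tN_0t^{-1}]^{-1}$. The projection from $U_0/tU_0t^{-1}$ to the analogous quotient for $M$ is surjective, and its fibres have $[N_0:tN_0t^{-1}]$ elements. So summing \eqref{eq: change} over $x=ut$ gives the lemma.
\end{proof}

\begin{lemma}\label{lemma: local}
For every standard $P'$, the map $c_{P'}j_P$ vanishes on the kernel of $c_{M\cap P'}\colon J_M\to J_{M\cap M'}$.
\end{lemma}
\begin{proof}
We first show that $M\cap P'I=(M\cap P')I_M$. An element $m$ of the left hand side is uniquely of the form $x\bar n$, with $x\in P'$ and $\bar n\in\bar N'$, and then $\bar n\in I$. The torus $A_M$ normalises $P'$ and $\bar N'$ and centralises $m$. By uniqueness it centralises $x$ and $\bar n$, so both lie in $M$, as required.

We claim that $c_{P'}j_P=j_{M'\cap P}\,c_{M\cap P'}$. If $m\notin(M\cap P')I_M$, both sides kill $[m,\mu]$, by what we have just proved. Otherwise we may assume $m\in M\cap P'$. The restriction of $q_{P'}$ to $Y_M$ is $q_{M\cap P'}$ followed by the inclusion $Y_{M\cap M'}\subset Y_{M'}$. Hence both sides send $[m,\mu]$ to $[\bar m,\pr_{P'}i_P\mu]$.
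\end{proof}

\subsection{The constant term morphism}\label{subsec: constant}
Fix a neat compact open subgroup $K^p\subset G(\A_f^p)$ and write $X_G=X_{K^pI}$. Let $S$ be a finite set of primes containing $p$. We take it so large that, for $\ell\notin S$, the group $K^p$ has a hyperspecial factor $K_\ell$ with the following properties for all standard $P$: we have $G(\Q_\ell)=P(\Q_\ell)K_\ell$ and $K_\ell\cap P=(K_\ell\cap M)(K_\ell\cap N)$, and $K_\ell\cap M$ is hyperspecial.

Let $\T_G$ be the tensor product of $\Q_p[\Sigma_G^+]$ with the spherical Hecke algebras at the primes outside $S$. We define a homomorphism $\mc S_P\colon\T_G\to\T_M$ by $\mc S_P(\UU_t)=\UU_t$ and, for $f$ spherical at $\ell$, by the unnormalised Satake transform
\[
\mc S_P(f)(m)=\int_{N(\Q_\ell)}f(nm)\,dn,\qquad\operatorname{vol}(K_\ell\cap N)=1.
\]

Consider the discrete set $Z_P=N(\A_f^p)\backslash G(\A_f^p)/K^p$. Let $g$ run through representatives of the finite set $P(\A_f^p)\backslash G(\A_f^p)/K^p$, chosen to be trivial outside $S$. As a set with an action of $M(\A_f^p)$,
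\begin{equation}\label{eq: cusps}
Z_P=\bigsqcup_g M(\A_f^p)/K^p_{M,g},
\end{equation}
where $K^p_{M,g}$ is the image of $gK^pg^{-1}\cap P(\A_f^p)$. This is a neat compact open subgroup. We denote by $X_{M,g}$ the locally symmetric space for $M$ of level $K^p_{M,g}I_M$.

We define an $M(\Q)$-module and its homology by
\[
\mc M_P=\St_M\otimes\,\Q[\pi_G]\otimes\Q[Z_P]\otimes J_M,\qquad\HH_P=\bigoplus_j H_j(M(\Q),\mc M_P).
\]
The space $\Q[Z_P]$ is the space of $N(\A_f^p)$-coinvariants of $\Q[Z_G]$, so the spherical Hecke algebras of $G$ act on it. Hence $\T_G$ acts on $\mc M_P$ and on $\HH_P$.

\begin{lemma}\label{lemma: identification}
There is an $R$-linear isomorphism
\[
H_j(M(\Q),\mc M_P)\cong\bigoplus_g H^{\nu_G-\dim N-j}(X_{M,g},\mc D^M_\Omega)^\varepsilon,
\]
under which $\T_G$ acts on the right hand side through $\mc S_P$. In particular $\HH_G=H^*(X_G,\mc D^G_\Omega)$.
\end{lemma}
\begin{proof}
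We apply Proposition~\ref{prop: duality} to $M$ and to each term of \eqref{eq: cusps}, and take coinvariants for the translation action of the kernel of $\pi_M\to\pi_G$. By \eqref{eq: orientation}, the degrees are as stated and $o_M=\varepsilon$ on this kernel.

For $\ell\notin S$, the projection $\Q[G(\Q_\ell)/K_\ell]\to\Q[M(\Q_\ell)/(K_\ell\cap M)]$ sends a function $\phi$ to $m\mapsto\int\phi(mn)\,dn$. Every double coset of $K_\ell$ is a union of cosets $xK_\ell$ with $x\in P(\Q_\ell)$. So the computation \eqref{eq: change}, with trivial coefficients, shows that $f$ acts on the target as the Hecke operator
\[
m\mapsto\delta_P(m)\int f(mn)\,dn=\mc S_P(f)(m).\qedhere
\]
\end{proof}

Let $Q\subset P$ be standard, and let $L$ be the Levi factor of $Q$. The tensor product of $\rho_{M\cap Q}$, the identity of $\Q[\pi_G]$, the projection $\Q[Z_P]\to\Q[Z_Q]$ and $c_{M\cap Q}$ is a map
\[
\varphi_{P,Q}\colon\mc M_P\to\mc M_Q.
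\]
It is equivariant for $(M\cap Q)(\Q)$ and, by Lemma~\ref{lemma: hecke}, for $\T_G$. We deduce a map of $M(\Q)$-modules
\begin{equation}\label{eq: sum}
\mc M_P\to\Z[M(\Q)]\otimes_{\Z[(M\cap Q)(\Q)]}\mc M_Q,\qquad v\mapsto\sum_{\gamma}\gamma\otimes\varphi_{P,Q}(\gamma^{-1}v),
\end{equation}
where $\gamma$ runs through $M(\Q)/(M\cap Q)(\Q)$. The sum is finite, because $v$ involves finitely many chambers and each of them lies in exactly one conjugate of $M\cap Q$.

\begin{defi}
The \emph{constant term morphism} $\Phi_{P,Q}\colon\HH_P\to\HH_Q$ is the composite
\[
H_*(M(\Q),\mc M_P)\to H_*((M\cap Q)(\Q),\mc M_Q)\to H_*(L(\Q),\mc M_Q),
\]
where the first arrow is given by \eqref{eq: sum} and Shapiro's lemma, and the second by the projection $M\cap Q\to L$. We abbreviate $\varphi_P=\varphi_{G,P}$ and $\Phi_P=\Phi_{G,P}$.
\end{defi}

These morphisms are $R\otimes\T_G$-linear, preserve the homological degree and are compatible with restriction to a smaller $\Omega$. They are also transitive: $\Phi_{P,Q}\Phi_P=\Phi_Q$, and likewise for any chain of three parabolics. Indeed the maps $\varphi$ are transitive, we have $P(\Q)/Q(\Q)=M(\Q)/(M\cap Q)(\Q)$, and Shapiro's isomorphism is compatible with induction in stages and with the projection $P\to M$.

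\subsection{Surjectivity}
By \eqref{eq: cusps}, the projection $\Q[Z_G]\to\Q[Z_P]$ has an $M(\A_f^p)$-equivariant section $\tau_P$. To define it, we send the base point of the $g$-th orbit to the average of the finite set of translates of $gK^p$ under $K^p_{M,g}$. We set
\[
s_P=\sigma_P\otimes1\otimes\tau_P\otimes j_P\colon\mc M_P\to\mc M_G.
\]
This map is $R$-linear and $M(\Q)$-equivariant, and $\varphi_Ps_P$ is the identity. It induces a map $s_{P,*}\colon\HH_P\to\HH_G$, which in general does not commute with $\T_G$. The next proposition is the key step.

\begin{prop}\label{prop: key}
Let $P$ and $P'$ be standard and let $Q=P\cap P'$.
\begin{enumerate}
\item If $\gamma\in G(\Q)$ is not in $M(\Q)P'(\Q)$, then $\varphi_{P'}\circ\gamma^{-1}\circ s_P=0$.
\item There is an $(M\cap P')(\Q)$-equivariant map $\beta\colon\mc M_Q\to\mc M_{P'}$ such that $\varphi_{P'}s_P=\beta\varphi_{P,Q}$.
\end{enumerate}
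\end{prop}
\begin{proof}
Suppose that the map in (1) is not zero. Then $\rho_{P'}\gamma^{-1}\sigma_P$ and $c_{P'}\gamma^{-1}j_P$ are both non-zero. By Lemma~\ref{lemma: steinberg}(2), the first condition implies $A_M\subset\gamma P'\gamma^{-1}$. In other words $A_M$ fixes the point $\gamma P'$ of the variety $G/P'$.

The second condition implies that $\gamma^{-1}m\in P'(\Q_p)I$ for some $m\in M(\Q_p)$. By the Iwahori decomposition, we can then write
\[
\gamma P'=m\bar nP'\qquad\text{with }\bar n\in\bar N'(\Q_p).
\]
Since $A_M$ commutes with $m$, it fixes $\bar nP'$. The map $\bar N'\to G/P'$ is an open immersion. As $A_M\subset M_0\subset M'$, it is $A_M$-equivariant for the action by conjugation on $\bar N'$. So $\bar n$ centralises $A_M$, that is, $\bar n\in M(\Q_p)$.

Thus $\gamma P'$ is a rational point of the closed subvariety $M/(M\cap P')$ of $G/P'$. The group $M(\Q)$ acts transitively on the rational points of this flag variety \cite[4.13]{BT}. Hence $\gamma\in M(\Q)P'(\Q)$, which proves (1).

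For (2), note that each of the four factors of $\varphi_{P,Q}$ is surjective. It is therefore enough to check that the kernel of each factor is killed by the corresponding factor of $\varphi_{P'}s_P$; the equivariance of $\beta$ is then automatic. For the first and the last factor this is Lemma~\ref{lemma: steinberg}(3) and Lemma~\ref{lemma: local}. For the second there is nothing to prove. The kernel of $\Q[Z_P]\to\Q[Z_Q]$ is spanned by the elements $nz-z$ with $n\in(M\cap N')(\A_f^p)$. The section $\tau_P$ sends such an element to $n\tau_P(z)-\tau_P(z)$, whose image in $\Q[Z_{P'}]$ is zero.
\end{proof}

\begin{teo}\label{teo: surj}
The composite $\Phi_Ps_{P,*}$ is the identity of $\HH_P$. Moreover, for every standard $P'$, the composite $\Phi_{P'}s_{P,*}$ factors through $\Phi_{P,P\cap P'}$.
\end{teo}
\begin{proof}
Let $Q=P\cap P'$, so that $M\cap Q=M\cap P'$. By Proposition~\ref{prop: key} and the $M(\Q)$-equivariance of $s_P$, we have for all $v\in\mc M_P$
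\[
\sum_{\gamma\in G(\Q)/P'(\Q)}\gamma\otimes\varphi_{P'}(\gamma^{-1}s_Pv)=\sum_{\gamma\in M(\Q)/(M\cap Q)(\Q)}\gamma\otimes\beta\varphi_{P,Q}(\gamma^{-1}v).
\]
By the naturality of Shapiro's isomorphism, $\Phi_{P'}s_{P,*}$ is therefore the composite
\[
H_*(M(\Q),\mc M_P)\to H_*((M\cap Q)(\Q),\mc M_Q)\to H_*(M'(\Q),\mc M_{P'}).
\]
The first arrow is the one in the definition of $\Phi_{P,Q}$. The second is induced by $\beta$ and by the homomorphism $M\cap P'\subset P'\to M'$. This homomorphism factors through the Levi quotient $M\cap M'$, and so does the action on $\mc M_Q$. Hence the second arrow factors through $\HH_Q$. If $P'=P$, then $M\cap Q=M$ and $\beta$ is the identity, so both arrows are the identity.
\end{proof}

Together with Lemma~\ref{lemma: identification}, this proves the first theorem of the introduction.

\subsection{The filtration by corank}
We define
\[
\HH_P^0=\bigcap_{Q\subsetneq P}\ker\Phi_{P,Q},\qquad\Fil_r\HH_G=\bigcap_{\cork(P)>r}\ker\Phi_P.
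\]
This is an increasing filtration by $R\otimes\T_G$-submodules, with $\Fil_{-1}=0$, $\Fil_0=\HH^0_G$ and $\Fil_{\cork(P_0)}=\HH_G$.

\begin{teo}\label{teo: filtration}
For every $r\geq0$, the constant term morphisms give an exact sequence of $R\otimes\T_G$-modules
\[
0\to\Fil_{r-1}\HH_G\to\Fil_r\HH_G\to\bigoplus_{\cork(P)=r}\HH_P^0\to0.
\]
It splits as a sequence of $R$-modules.
\end{teo}
\begin{proof}
If $\cork(P)=r$, then $\Phi_P$ sends $\Fil_r$ into $\HH_P^0$, by transitivity. The kernel of the resulting map is $\Fil_{r-1}$, by definition. Let now $f\in\HH_P^0$, and let $P'\neq P$ be standard of corank at least $r$. Then $P\cap P'$ is strictly contained in $P$, so $\Phi_{P'}s_{P,*}f=0$ by Theorem~\ref{teo: surj}. The same theorem gives $\Phi_Ps_{P,*}f=f$. Hence the sum of the maps $s_{P,*}$ takes values in $\Fil_r$ and is a section.
\end{proof}

\begin{rmk}
The morphism $\Phi_P$ only involves the double coset $PI$ at $p$. Thus $\HH_G^0$ is defined by the vanishing of some of the boundary terms, and may be larger than the interior cohomology.
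\end{rmk}

\section{Eigenvarieties for Eisenstein systems of eigenvalues}\label{sec: eigen}
In this section we take the finite slope part of the previous results. We keep the tame level $K^p$ and the set $S$ of Subsection~\ref{subsec: constant}.

\subsection{Construction of the eigenvarieties}
We recall the construction of \cite[\S\S 3--4]{Han}. Fix $t\in\Sigma_G^+$ such that $\bigcap_nt^nU_0t^{-n}=1$. On a finite cochain complex of $X_G$ with coefficients in Banach modules of distributions, $\UU_t$ lifts to a compact operator. Its characteristic series defines a Fredholm hypersurface $\mc Z\subset\mc W\times\A^1$. We shall use the following facts.
\begin{itemize}
\item The space $\mc Z$ has an admissible cover by affinoids $\mc Z_{\Omega,h}$, finite over $\Omega$, where $\mc Z_{\Omega,h}$ is the part of slope at most $h$ over $\Omega$. We call such pairs $(\Omega,h)$ \emph{adapted}.
\item For $(\Omega,h)$ adapted, $H^*(X_G,\mc D^G_\Omega)$ has a slope $\leq h$ decomposition for $\UU_t$. The summands $H^*(X_G,\mc D^G_\Omega)_{\leq h}$ are finite over $\mc O(\Omega)$ and glue to a coherent sheaf on $\mc Z$.
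\item Let $\T_G(\Omega,h)$ be the image of $\mc O(\Omega)\otimes\T_G$ in the endomorphisms of this summand. The affinoids with rings $\T_G(\Omega,h)$ glue to a rigid space $\mc E_G$, finite over $\mc Z$. This is the eigenvariety. It does not change if the characteristic series is multiplied by another Fredholm series.
\item The points of $\mc E_G$ above a weight $\kappa$ are the finite slope systems of eigenvalues of $\T_G$ in $H^*(X_G,\mc D^G_\kappa)$ \cite[Theorem 4.3.3]{Han}.
\end{itemize}
The same element $t$ can be used for every standard Levi subgroup. We denote by $\mc E^\varepsilon_{M,g}$ the eigenvariety attached to the action of $\T_M$ on $H^*(X_{M,g},\mc D^M_\Omega)^\varepsilon$.

\begin{rmk}
It is customary to divide $X_G$ by the real points of the centre, and to keep only the weights which are trivial on the central elements of $G(\Q)\cap K^pI$. We do neither, so that $G$ and $M$ have the same weight space. The construction is unaffected, since it only requires a space with the homotopy type of a finite complex. The condition on the weights is then automatic: a central element $z$ of $M(\Q)\cap K^p_{M,g}I_M$ acts on the cohomology of $X_{M,g}$ both trivially and by $\kappa(z)$. So $\mc E^\varepsilon_{M,g}$ lies over the closed subspace of $\mc W$ on which $\kappa(z)=1$ for all such $z$.
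\end{rmk}

\subsection{The transfer}

\begin{teo}\label{teo: transfer}
For every standard $P=MN$ and every $g$, there is a finite morphism over $\mc W$
\[
\iota_{P,g}\colon\mc E^\varepsilon_{M,g}\to\mc E_G
\]
such that $\iota_{P,g}^*(a)=\mc S_P(a)$ for all $a\in\T_G$. If a point $x$ of weight $\kappa$ occurs in $H^i(X_{M,g},\mc D^M_\kappa)^\varepsilon$, then $\iota_{P,g}(x)$ occurs in $H^{i+\dim N}(X_G,\mc D^G_\kappa)$.
\end{teo}
\begin{proof}
We build all the eigenvarieties over the hypersurface $\mc Z$ defined by the product of the characteristic series of $G$ and of all the pairs $(M,g)$. A pair $(\Omega,h)$ adapted to the product is adapted to each factor. A linear map commuting with $\UU_t$ respects both summands of a slope decomposition. So Theorem~\ref{teo: surj} and Lemma~\ref{lemma: identification} give a surjection
\begin{equation}\label{eq: slope}
H^{i+\dim N}(X_G,\mc D^G_\Omega)_{\leq h}\to H^i(X_{M,g},\mc D^M_\Omega)^\varepsilon_{\leq h}
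\end{equation}
which intertwines $a$ and $\mc S_P(a)$. An element of $\mc O(\Omega)\otimes\T_G$ that kills the source for all $i$ therefore kills the target for all $i$. Thus $\mc S_P$ induces a homomorphism from $\T_G(\Omega,h)$ to the corresponding algebra for $\mc E^\varepsilon_{M,g}$. It is finite, because both algebras are finite over $\mc O(\Omega)$. These homomorphisms are all induced by $\mc S_P$, so they agree on overlaps and glue.

For the last assertion we use \eqref{eq: slope} with $\Omega$ the point $\kappa$. It is then a surjection of finite dimensional Hecke modules, and a system of eigenvalues of the quotient occurs in the source.
\end{proof}

\begin{rmk}\label{rmk: level}
Given any neat tame level $K_M^p$ for $M$, we can choose $K^p$ and $S$ so that $K^p_{M,1}\subset K^p_M$, with equality outside $S$. The cohomology of level $K_M^p$ is then a Hecke stable direct summand of that of level $K^p_{M,1}$. So the eigenvariety of level $K_M^p$ and sign $\varepsilon$ is a closed subspace of $\mc E^\varepsilon_{M,1}$, and it maps finitely to $\mc E_G$.
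\end{rmk}

The constant term morphisms are compatible with restriction of $\Omega$. Hence the modules $(\HH_P)_{\leq h}$, $(\HH^0_P)_{\leq h}$ and $(\ker\Phi_P)_{\leq h}$ glue to coherent sheaves on $\mc E_G$, which we denote by $\mc H_P$, $\mc H_P^0$ and $\mc K_P$. The sheaf $\mc H_P$ is the sum over $g$ of the direct images of the cohomology sheaves of the $\mc E^\varepsilon_{M,g}$. We obtain families of cohomology classes as well as families of eigenvalues.

\begin{coro}
\begin{enumerate}
\item The sheaf $\mc H_G$ has a finite filtration whose $r$-th graded piece is $\bigoplus_{\cork(P)=r}\mc H^0_P$. In particular $\mc E_G$ is the union of the supports of the sheaves $\mc H_P^0$.
\item For every local function $a$ on $\mc E_G$ which kills $\mc K_P$, there is a Hecke equivariant map $\mathrm{Eis}_a\colon\mc H_P\to\mc H_G$ with $\Phi_P\circ\mathrm{Eis}_a=a$. Outside the support of $\mc K_P$, every family of eigenclasses for $M$ is the constant term of a unique family of eigenclasses for $G$.
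\end{enumerate}
\end{coro}
\begin{proof}
Part (1) is the slope $\leq h$ part of Theorem~\ref{teo: filtration}. For (2), we define $\mathrm{Eis}_a(f)$ to be $a$ times any lift of $f$ to $\mc H_G$. Lifts exist by Theorem~\ref{teo: surj}, and the result does not depend on the lift. Outside the support of $\mc K_P$ we can take $a=1$.
\end{proof}

\subsection{The general linear group}
Let $F$ be any number field and $p$ any prime. Let $G=\Res_{F/\Q}\GL_n$, and let $P$ be the upper triangular parabolic with blocks of size $n_1$ and $n_2$. For an unramified place $v$, with residue field of order $q_v$, let $T_{v,i}$ be the double coset of the diagonal matrix with $i$ entries equal to a uniformiser and the others equal to $1$. The Hecke polynomial at a point $x$ of the eigenvariety is
\[
L_{x,v}(X)=\sum_{i=0}^n(-1)^iq_v^{i(i-1)/2}\,T_{v,i}(x)\,X^{n-i}.
\]
On the finite slope part all the $\UU_t$ are invertible, so their eigenvalues at $x$ define a character of $\Sigma$. Together with the weight, it gives a character $\chi_x$ of the diagonal torus of $\GL_n(F\otimes\Q_p)$. The group $\pi_G$ has one factor $\{\pm1\}$ for each real place $w$. We say that $x$ occurs with signs $(e_w)_w$ if it occurs in the corresponding eigenspace of $\pi_G$.

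\begin{coro}\label{coro: GLn}
For $k=1,2$, let $x_k$ be a point of an eigenvariety for $\GL_{n_k}$ over $F$, occurring with signs $(e_{k,w})_w$. Suppose that $e_{1,w}e_{2,w}=(-1)^n$ for every real place $w$. Then, for a suitable tame level, there is a point $x$ of the eigenvariety for $\GL_n$ such that $\chi_x=(\chi_{x_1},\chi_{x_2})$ and, for all but finitely many $v$,
\[
L_{x,v}(X)=L_{x_1,v}(X)\cdot q_v^{n_1n_2}L_{x_2,v}(q_v^{-n_1}X).
\]
\end{coro}
\begin{proof}
After extending scalars, choose eigenclasses for $x_1$ and $x_2$ with the given signs. Their external product is a finite slope eigenclass for $M$. It is not zero. Indeed, at a single weight, finite slope cohomology with coefficients in $\mc D$ is dual to finite slope homology with coefficients in $\mc A$ \cite[Theorem 3.3.1]{Han}, and we can pair with the external product of two homology classes.

At a real place, the kernel of $\pi_M\to\pi_G$ is generated by a pair of matrices of negative determinant. On such a pair $\varepsilon$ takes the value $(-1)^{n_1+n_2}$. So our class satisfies the sign condition. By Remark~\ref{rmk: level} it defines a point of $\mc E^\varepsilon_{M,1}$, and we let $x$ be its image under $\iota_{P,1}$.

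The monoid $\Sigma^+_G$ generates the group $\Sigma$, which gives the formula for $\chi_x$. The homomorphism $\mc S_P$ is the normalised Satake transform multiplied by $\delta_P^{1/2}$. So the Satake parameters of $x$ are those of $x_1$ multiplied by $q_v^{-n_2/2}$, together with those of $x_2$ multiplied by $q_v^{n_1/2}$. The roots of the Hecke polynomial for $\GL_m$ are $q_v^{(m-1)/2}$ times the Satake parameters, and the formula for $L_{x,v}$ follows.
\end{proof}

\subsection*{An example}
Let $F$ be imaginary quadratic, so that there are no signs. The Hida family of \cite{CM} has no dense set of classical points, and interpolation of Eisenstein series says nothing about its general point. Theorem~\ref{teo: transfer} applies to it nonetheless. Its sum with any $n-2$ families of $p$-adic Hecke characters is a family in the eigenvariety for $\GL_n$ over $F$.

The character $\chi_x$ in Corollary~\ref{coro: GLn} is obtained by concatenation. One can also interleave the entries of $\chi_{x_1}$ and $\chi_{x_2}$. This amounts to using a Borel subgroup which lies in no parabolic with Levi factor $M$. In that case the projection $q_P$ is not available, and our argument does not apply.

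\begin{quest}\label{quest}
Do the interleaved refinements, with the appropriate shift of the weight, also define morphisms from the whole eigenvariety of $M$ to $\mc E_G$?
\end{quest}

\end{document}
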